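\documentclass[envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\ser}{\Q\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\pol}{\Q\langle\Sigma\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{On Counterexamples and Stacks in the Equivalence Problem for
Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kiefer, Murawski, Ouaknine, Wachter and Worrell showed that a word
distinguishing two inequivalent probabilistic automata can be found in
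randomised $\NC$, and asked whether this can be done deterministically.
We show that a shortest such word can be computed in deterministic
$\NC^2$, the lowest level of $\NC$ known to contain the decision problem.
The same authors determined the complexity of equivalence for
probabilistic visibly pushdown automata. We treat two classes in which
the input does not determine the stack operations. For probabilistic
one-counter automata we show that equivalence is decidable in polynomial
space. For probabilistic one-turn pushdown automata, that is, for weighted
linear grammars, we show that it is decidable in deterministic polynomial
time. In particular, language equivalence of unambiguous linear grammars
is in $\mathbf{P}$.
\end{abstract}

\section{Introduction}

A probabilistic automaton, in the sense of Rabin~\cite{Rab63}, gives each
word a probability of acceptance. Two automata are equivalent when these
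probabilities agree on all words. Equivalence checks are used to verify
properties of probabilistic programs such as anonymity~\cite{Cav11}. When
a check fails one wants a \emph{counterexample}, a word on which the two
automata differ.

The algorithms of Sch\"utzenberger~\cite{Sch61} and Tzeng~\cite{Tze92}
decide equivalence and find a counterexample in polynomial time. The
decision problem is also in $\NC^2$~\cite{Tze96}, and for rational weights
\v{C}ern\'y and Seppelt~\cite{CS26} recently showed it to be
$\mathbf{C_{=}L}$-complete. These parallel algorithms return no word.
Kiefer, Murawski, Ouaknine, Wachter and Worrell~\cite{KMOWW12} used the
Isolating Lemma to compute a counterexample in randomised $\NC$ and left
open whether deterministic $\NC$ suffices. The question is still recorded
as open in~\cite{Kie20}.

In Section~\ref{sec:wa} we answer it by computing a shortest
counterexample in deterministic $\NC^2$ (Theorem~\ref{thm:nc}). An $\NC^1$
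algorithm would imply $\mathbf{L}=\mathbf{NL}=\mathbf{C_{=}L}$. The
natural approach is to merge spanning sets of words along a binary tree,
much as in the hitting sets of Forbes and Shpilka~\cite{FS13}. This needs
a rank computation at each level and leads to $\NC^3$. We do all the
linear algebra once, at the start, and merge by sampling, which is in
$\NC^1$. The ingredients are the sums of squares of~\cite{Tze96}, the
canonical form of a matrix product state~\cite{PVWC07}, and exhaustive
search of a pairwise independent sample space~\cite{Lub86}. The recursion
resembles derandomised squaring~\cite{RV05}.

The remaining sections concern automata with a stack. For probabilistic
\emph{visibly} pushdown automata, equivalence is interreducible with
arithmetic circuit identity testing~\cite{KMOWW12}. The proof depends on
the fact that all runs on a word push and pop at the same times. For
general probabilistic pushdown automata the problem is interreducible with
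multiplicity equivalence of context-free grammars~\cite{FJKW14}. The
latter is a long-standing open problem, which includes equivalence of
unambiguous grammars and of deterministic pushdown
automata~\cite{BCNSW23,Sen97}. We solve two cases in which runs on the same
word may use the stack differently. To our knowledge neither was known to
be decidable.

In Section~\ref{sec:oca} we show that equivalence of probabilistic
one-counter automata is in $\mathbf{PSPACE}$ (Theorem~\ref{thm:oca}).
Mathew, Penelle, Saivasan and Sreejith~\cite{MPSS23} gave a
polynomial-time algorithm under the assumption that the input determines
the counter value. Without that assumption we prove that the least
counterexample is a product of polynomially many powers of short words.
The counting step comes from the proof of Bergman's gap
theorem~\cite{KL00}. We then bound the exponents through the order of an
algebraic power series, as Balaji, Clemente, Nosan, Shirmohammadi and
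Worrell~\cite{BCNSW23} do for bounded languages.

In Section~\ref{sec:lin} we show that equivalence of one-turn pushdown
automata, or weighted linear grammars, is in $\mathbf{P}$
(Theorem~\ref{thm:lin}). If a special letter marks the turn, the problem
reduces to equivalence of two-tape automata~\cite{BCNSW23}. That problem
was shown to be decidable by Harju and Karhum\"aki~\cite{HK91}, in
randomised polynomial time by Worrell~\cite{Wor13}, and in $\mathbf{P}$ by
Arvind, Chatterjee and Mukhopadhyay~\cite{ACM24}. From this line of work
we take the idea of computing a basis over a skew field. The new step is a
rank condition that accounts for cancellation between runs that turn at
different positions.

We do not settle equivalence of arbitrary probabilistic pushdown automata,
and neither of our two classes contains the visibly pushdown automata. We
also do not know whether counterexamples for finite automata can be
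computed in logarithmic space with a $\mathbf{C_{=}L}$ oracle.

All results are proved for arbitrary rational weights. Automata have no
$\varepsilon$-transitions. Three auxiliary lemmas are proved in the
appendix.

\section{Preliminaries}

\subsection{Complexity Classes}

We write $\NC^k$ for the languages and functions computed by
logspace-uniform Boolean circuits of bounded fan-in, polynomial size and
depth $O(\log^k n)$. Rationals are given as pairs of binary integers.
Iterated sums and products of integers, comparison and division with
remainder are in $\NC^1$~\cite{HAB02}. Hence so are iterated sums of
rationals and the product of two rational matrices. Iterated matrix
products and characteristic polynomials are in $\NC^2$~\cite{Ber84,Coo85}.
Every problem in $\NC^2$ can be solved in space
$O(\log^2 n)$~\cite{Bor77}.

\subsection{Power Series and Skew Fields}
\label{sec:skew}

The notions in this subsection are needed only in Section~\ref{sec:lin}.
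Let $\Sigma$ be a finite nonempty alphabet. We regard a function
$f:\Sigma^*\to\Q$ as a power series $\sum_w f(w)\,w$ in noncommuting
variables. These series form a ring $\ser$, and those of finite support
form a subring $\pol$. The \emph{quotient} of $f$ by a word $u$ is given
by $(u^{-1}f)(w)=f(uw)$, so that
\begin{equation}\label{eq:expand}
 f=f(\varepsilon)+\sum_{\sigma\in\Sigma}\sigma\cdot(\sigma^{-1}f)\,.
\end{equation}

The ring $\pol$ embeds in the \emph{free skew field} $\Delta$. We write
$\hat f$ for the image of $f$ in $\Delta$. Over a skew field, columns are
combined with coefficients on the right and rows with coefficients on the
left, and the row rank of a matrix equals its column rank. We use two
published facts.
\begin{itemize}
\item If $P$ is a $p\times q$ matrix over $\pol$ and $\hat P$ has rank $k$
over $\Delta$, then $P$ is the product of a $p\times k$ and a $k\times q$
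matrix over $\pol$~\cite{Coh95}.
\item If $P=P_0+\sum_\sigma\sigma P_\sigma$ with rational matrices $P_0$
and $P_\sigma$, then the rank of $\hat P$ can be computed in deterministic
polynomial time~\cite{GGOW16,IQS18}.
\end{itemize}

Let $F=\Delta(\!(t)\!)$ be the skew field of Laurent series in a central
variable $t$. The \emph{order} $\ord f$ of $f\in F$ is the least exponent
of $t$ in $f$, with $\ord 0=\infty$. The order of a matrix is the least
order of an entry, so $\ord(XY)\geq\ord X+\ord Y$. The substitution
$\sigma\mapsto\hat\sigma t$ embeds $\ser$ in $F$, and we identify each
series with its image. The order of a nonzero series is then the length of
a shortest word in its support.

\section{Weighted Automata}
\label{sec:wa}

A \emph{$\Q$-weighted automaton} $\A=(n,\Sigma,M,\valpha,\veta)$ has a
matrix $M(\sigma)\in\Q^{n\times n}$ for each letter, a row vector
$\valpha\in\Q^n$ and a column vector $\veta\in\Q^n$. With $M$ extended
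multiplicatively to words, the weight of $w$ is
$\A(w)=\valpha M(w)\veta$. We call $w$ a \emph{witness} if $\A(w)\neq0$,
and we call $\A$ \emph{zero} if it has no witness. Given two automata,
take their disjoint union and negate the initial vector of one of them.
The witnesses of the resulting \emph{difference automaton} are exactly the
counterexamples to equivalence. The same construction applies to the
models of the later sections.

\begin{proposition}[\cite{Sch61,Tze92}]\label{prop:short}
If $\A$ is not zero, it has a witness of length less than $n$.
\end{proposition}

Clearing denominators does not change the set of witnesses, so we assume
that all entries are integers. Fix a length $\ell$ with $1\leq\ell<n$. Our
aim is a short list of words $w\in\Sigma^\ell$ whose vectors $M(w)\veta$
span the same space as those of all words in $\Sigma^\ell$. We keep lists
short by means of the following lemma, proved in Appendix~\ref{app:wa}.

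\begin{lemma}\label{lem:sample}
Let $\xi_1,\ldots,\xi_N$ be unit vectors in a Euclidean space, given by
their pairwise inner products, which are rational. Given also a rational
probability distribution $p_1,\ldots,p_N$ and a number $m$ in unary, one
can compute in $\NC^1$ indices $s_1,\ldots,s_m$ such that
\[
 \Big\|\frac1m\sum_{k=1}^m\xi_{s_k}-\sum_{s=1}^Np_s\xi_s\Big\|
 \leq\frac2{\sqrt m}\,.
\]
\end{lemma}

We first choose coordinates in which errors of approximation are not
amplified. For $0\leq i\leq\ell$ let
\[
 G_i:=\sum_{v\in\Sigma^i}M(v)\veta\veta^TM(v)^T\,.
\]
The column space of $G_i$ is the span of $\{M(v)\veta:v\in\Sigma^i\}$, and
for $j\leq i$ we have
\begin{equation}\label{eq:gram}
 G_i=\sum_{v\in\Sigma^{i-j}}M(v)\,G_j\,M(v)^T\,.
\end{equation}
If $G_\ell=0$ the empty list will do. Otherwise every $G_i$ is nonzero,
by~(\ref{eq:gram}). Write $G_i=R_iR_i^T$, where $R_i$ is a real
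$n\times d_i$ matrix of rank $d_i$, and $R_0=\veta$. For
$v\in\Sigma^{i-j}$ the columns of $M(v)R_j$ lie in the column space of
$R_i$. So there is a unique $d_i\times d_j$ matrix $A_{ij}(v)$ with
\[
 M(v)R_j=R_iA_{ij}(v)\,.
\]
Uniqueness gives the first of the following identities. Cancelling $R_i$
and $R_i^T$ in~(\ref{eq:gram}) gives the second.
\begin{equation}\label{eq:kraus}
 A_{ik}(uv)=A_{ij}(u)A_{jk}(v)\,,\qquad
 \sum_{v\in\Sigma^{i-j}}A_{ij}(v)A_{ij}(v)^T=I\,.
\end{equation}

The algorithm never computes these real matrices. It uses only the inner
products $\ip{v}{v'}_{ij}:=\tr(A_{ij}(v)A_{ij}(v')^T)$.

\begin{proposition}\label{prop:gram}
One can compute in $\NC^2$ the matrices $G_i$, together with rational
matrices $H_i$ such that
$\ip{v}{v'}_{ij}=\tr\big(H_iM(v)G_jM(v')^T\big)$ for all
$v,v'\in\Sigma^{i-j}$.
\end{proposition}
\begin{proof}
The entries of $G_i$ are those of
$\big(\sum_\sigma M(\sigma)\otimes M(\sigma)\big)^i(\veta\otimes\veta)$.
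Write the characteristic polynomial of $G_i$ as $x^e(c-xq(x))$ with
$c\neq0$, and put $H_i:=q(G_i)/c$. All of this is computable in $\NC^2$.
Since $G_i$ is diagonalisable, $G_i(cI-G_iq(G_i))=0$. Thus
$G_iH_iG_i=G_i$, and hence $R_i^TH_iR_i=I$. The formula follows because
$M(v)G_jM(v')^T=R_iA_{ij}(v)A_{ij}(v')^TR_i^T$. \qed
\end{proof}

Next define a linear map from $d_j\times d_j$ to $d_i\times d_i$ matrices
by
\[
 \Phi_{ij}(X):=\sum_{v\in\Sigma^{i-j}}A_{ij}(v)\,X\,A_{ij}(v)^T\,.
\]
For a linear map $\Psi$ of this type that preserves symmetry, let
$\|\Psi\|$ be the maximum of $\|\Psi(X)\|_2$ over symmetric $X$ with
$\|X\|_2\leq1$, where $\|\cdot\|_2$ is the spectral norm. This norm is
submultiplicative. Also $\|\Psi\|\leq\sqrt n\,\|\Psi\|_F$, where
$\|\Psi\|_F$ is the Frobenius norm of the matrix of $\Psi$.
By~(\ref{eq:kraus}) we have $\Phi_{ik}=\Phi_{ij}\Phi_{jk}$ and
$\Phi_{ij}(I)=I$. As $\Phi_{ij}$ preserves the positive semidefinite
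order, $-I\preceq X\preceq I$ implies $-I\preceq\Phi_{ij}(X)\preceq I$.
Therefore $\|\Phi_{ij}\|\leq1$.

We omit the indices $i,j$ when they are clear. For a word $v$ with
$\ip vv>0$ put $\xi_v(X):=A(v)XA(v)^T/\ip vv$. The matrix of $\xi_v$ is
$A(v)\otimes A(v)/\ip vv$. So the $\xi_v$ are unit vectors for the
Frobenius norm, and the inner product of $\xi_v$ and $\xi_{v'}$ is the
rational number $\ip{v}{v'}^2/(\ip vv\ip{v'}{v'})$. Note also that
$\tr\xi_v(I)=1$.

Set $\delta:=1/(4\ell)$ and $m:=256\,\ell^2n^3$. Call a list
$v_1,\ldots,v_m\in\Sigma^{i-j}$ \emph{good for $(i,j)$} if all
$\ip{v_s}{v_s}$ are positive and, for some real $Z>0$,
\begin{equation}\label{eq:good}
 \Big\|\frac Zm\sum_{s=1}^m\xi_{v_s}-\Phi_{ij}\Big\|
 \leq(1+\delta)^{2(i-j)-1}-1\,.
\end{equation}
The right-hand side is less than $e^{1/2}-1<1$.

\begin{proposition}\label{prop:span}
One can compute in $\NC^2$ a list of words $w\in\Sigma^\ell$ whose vectors
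$M(w)\veta$ span the column space of $G_\ell$.
\end{proposition}
\begin{proof}
Bisect the interval $(\ell,0)$ repeatedly. This gives a binary tree of
depth $\lceil\log_2\ell\rceil$ whose leaves are the intervals $(i,i-1)$.
We compute a good list for each node $(i,k)$, from the leaves upwards.

We start by forming candidate words $w$ with nonnegative weights. At a
leaf the candidates are the letters, $\sigma$ has weight
$\ip\sigma\sigma$, and we put $\Psi:=\Phi_{ik}$. At a node with children
$(i,j)$ and $(j,k)$, the candidates are the $m^2$ products $uv$ of a word
from the first list and a word from the second. The weight of $uv$ is
\[
 \frac{\ip{uv}{uv}_{ik}}{\ip uu_{ij}\,\ip vv_{jk}}\,.
\]
Here we put $\Psi:=\Psi_1\Psi_2$, where $\Psi_1$ and $\Psi_2$ are the
approximations to $\Phi_{ij}$ and $\Phi_{jk}$ in~(\ref{eq:good}). If
their errors are $e_1$ and $e_2$, then
$\|\Psi-\Phi_{ik}\|\leq(1+e_1)(1+e_2)-1$. So in both cases
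\[
 \|\Psi-\Phi_{ik}\|\leq(1+\delta)^{2(i-k)-2}-1<1\,.
\]
In particular $Z:=\tr\Psi(I)$ satisfies $0<Z<2n$.

Discard the candidates of weight zero. By~(\ref{eq:kraus}), the
composition $\xi_u\xi_v$ is zero for a discarded candidate $uv$, and
otherwise it is $\xi_{uv}$ times the weight of $uv$. Hence in both cases
$\Psi=Z\sum_wp_w\xi_w$, where $p$ is the probability distribution
proportional to the weights. Lemma~\ref{lem:sample} selects candidates
$w_1,\ldots,w_m$ with
\[
 \Big\|\frac Zm\sum_{s=1}^m\xi_{w_s}-\Psi\Big\|
 \leq\sqrt n\cdot2n\cdot\frac2{\sqrt m}=\delta\,.
\]
By the triangle inequality this list is good for $(i,k)$.

The numbers $Z$ occur only in the analysis. A node passes to its parent
just its $m$ words $w$ and their matrices $M(w)$, whose bit length is
bounded by one polynomial throughout the tree. Given the $G_i$ and $H_i$,
the weights and inner products at a node are computable in $\NC^1$ by
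Proposition~\ref{prop:gram}. So each level of the tree is in $\NC^1$, and
the whole computation is in $\NC^2$.

At the root we have $d_0=1$. Each $A(w)$ is a column vector, and
$M(w)\veta=R_\ell A(w)$. Applying the maps in~(\ref{eq:good}) to $X=1$
shows that some linear combination of the matrices $A(w_s)A(w_s)^T$ is at
distance less than $1$ from $I$, and so is invertible. Thus the vectors
$A(w_s)$ span $\mathbb{R}^{d_\ell}$, and the vectors $M(w_s)\veta$ span
the column space of $R_\ell$, which is that of $G_\ell$. \qed
\end{proof}

If $\A$ has a witness of length $\ell$, then $\valpha$ does not annihilate
this column space, so the list contains a witness. We compute the lists
for all $1\leq\ell<n$ in parallel, add the empty word, evaluate $\A$ on
every word obtained, and select a shortest witness if there is one. With
Proposition~\ref{prop:short} this proves the main theorem.

\begin{theorem}\label{thm:nc}
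There is a deterministic $\NC^2$ algorithm that decides whether two
$\Q$-weighted automata are equivalent and, if they are not, outputs a
shortest word on which they differ.
\end{theorem}

\section{Weighted One-Counter Automata}
\label{sec:oca}

A \emph{$\Q$-weighted one-counter automaton} $\A$ has $n$ states and a
counter with values in $\N$. For each letter $\sigma$ it has rational
$n\times n$ matrices $M_c(\sigma)$, for $c\in\{-1,0,1\}$, and
$M'_c(\sigma)$, for $c\in\{0,1\}$. Their entries are the weights of the
$\sigma$-transitions that add $c$ to the counter. The matrices $M_c$ apply
when the counter is positive, and the matrices $M'_c$ when it is zero.
Runs start with counter zero and with initial weights $\valpha$. The final
weights are $\veta$ if the counter ends positive and $\veta'$ otherwise.
The weight of a run is the product of its initial, transition and final
weights, and $\A(w)$ is the sum of the weights of the runs on $w$.

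Let $T(w)$ be the infinite matrix of $w$-transition weights between
configurations $(p,c)$, where $p$ is a state and $c\in\N$. Each of its
rows has finite support. We extend $T$ and $\A$ linearly to finite linear
combinations of words. We also put
\[
 M(\sigma):=M_{-1}(\sigma)z^{-1}+M_0(\sigma)+M_1(\sigma)z\,,
\]
a matrix of Laurent polynomials in $z$, and extend $M$ multiplicatively.
If $c\geq|u|$, no run on $u$ from $(p,c)$ takes a step at counter zero.
In that case the entry of $T(u)$ from $(p,c)$ to $(q,c')$ is the
coefficient of $z^{c'-c}$ in $M(u)_{pq}$.

We need a finite form of the Morse--Hedlund theorem~\cite{MH38}. A proof
is given in Appendix~\ref{app:oca}.

\begin{lemma}\label{lem:period}
Let $k\geq1$. A word with at most $k$ distinct factors of length $k$ has
the form $uv^eu'$, where $e\geq0$, $v$ is nonempty and $|uvu'|\leq3k$.
\end{lemma}

Order words by length, and words of equal length lexicographically.

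\begin{proposition}\label{prop:shape}
The least witness of a nonzero one-counter automaton with $n$ states has
the form $x_0\sigma_1x_1\cdots\sigma_mx_m$, where $m\leq4n^3$, the
$\sigma_i$ are letters, and $x_i=u_iv_i^{e_i}u_i'$ with $v_i$ nonempty and
$|u_iv_iu_i'|\leq12n^2$.
\end{proposition}
\begin{proof}
Call a word $u$ \emph{reducible} if $M(u)$ is a $\Q$-linear combination of
matrices $M(u')$ with $u'<u$. The matrices of the irreducible words are
linearly independent. So for $K:=4n^2$ there are at most $n^2(2K+1)$
irreducible words of length at most $K$. This number is less than
$\sum_{k=0}^K(k+1)$, and the empty word is irreducible. Hence for some $k$
with $1\leq k\leq K$ there are at most $k$ irreducible words of length
$k$.

Let $w$ be the least witness. List the occurrences of reducible factors of
length $k$ in $w$, overlapping or not, as $w=a_jf_jb_j$ with
$|a_1|<\cdots<|a_m|$. For each $j$ there is a linear combination $h_j$,
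equal to $f_j$ minus a combination of smaller words, with $M(h_j)=0$. All
words in $h_j$ have length at most $k$. So the rows of $T(h_j)$ indexed by
configurations $(p,c)$ with $c\geq k$ are zero.

Consider the $m\times m$ matrix with entries $H_{ij}:=\A(a_ih_jb_j)$. By
the last observation, $H_{ij}$ is a sum over the $nk$ configurations with
$c<k$. Each term is the weight of reaching that configuration on $a_i$,
times a number that depends only on the configuration and on $j$. Thus
$\rank H\leq nk$. On the other hand, if $i<j$ then all words in
$a_ih_jb_j$ are shorter than $w$, so $H_{ij}=0$. All words in $a_jh_jb_j$
other than $w$ are smaller than $w$, so $H_{jj}=\A(w)\neq0$. Thus $H$ is
invertible, and $m\leq nk\leq4n^3$.

Let $\sigma_j$ be the first letter of the occurrence $f_j$. These letters
cut $w$ into pieces $x_0,\ldots,x_m$, in which every factor of length $k$
is irreducible. Lemma~\ref{lem:period} applies to each piece. \qed
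\end{proof}

To bound the exponents $e_i$ we reduce to a one-letter alphabet.

\begin{proposition}\label{prop:unary}
A nonzero one-counter automaton with $n$ states over a one-letter alphabet
has a witness of length at most $3^{n^2+2n}$.
\end{proposition}
\begin{proof}
We use generating functions in a variable $t$ that marks the length of a
run. Fix $c\geq1$. Let $Y_{pq}$ describe the runs from $(p,c)$ that end in
$(q,c-1)$ on first reaching counter value $c-1$. Let $a_p$ describe the
runs from $(p,c)$ that never go below $c$, and $b_p$ all runs from
$(p,0)$, in both cases including the final weight. Splitting a run at its
first step, and at its first return to the initial counter value if there
is one, gives
\begin{align*}
 Y&=t\,(M_{-1}+M_0Y+M_1YY)\,,\\
 a&=\veta+t\,(M_0a+M_1a+M_1Ya)\,,\\
 b&=\veta'+t\,(M'_0b+M'_1a+M'_1Yb)\,.
\end{align*}
These are $d=n^2+2n$ equations of degree at most $3$ in $t$ and $d$
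further unknowns. At $t=0$ their Jacobian in those unknowns is the
identity. So near the point $(0,0,\veta,\veta')$ their complex zero set is
a smooth curve with local parameter $t$, parametrised by our generating
functions. Let $C$ be the irreducible component through this point. By
B\'ezout's inequality~\cite{Hei83}, the degrees of the components sum to
at most $3^d$, so $\deg C\leq3^d$. The generating function of the
automaton is the linear form $\valpha b$, which does not vanish
identically on $C$. Its order in $t$ is the multiplicity with which the
hyperplane $\valpha b=0$ meets $C$ at the point, and this is at most
$\deg C$. \qed
\end{proof}

\begin{theorem}\label{thm:oca}
Two inequivalent $\Q$-weighted one-counter automata with $n$ states in
total differ on a word of length $2^{O(n^{12})}$. Equivalence of
$\Q$-weighted one-counter automata is in $\mathbf{PSPACE}$.
\end{theorem}
\begin{proof}
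Let $\A$ be the difference automaton, and write its least witness $w$ as
in Proposition~\ref{prop:shape}. For $e\in\N^{m+1}$ let $w(e)$ be the word
obtained by using the entries of $e$ as the exponents. Build a finite
weighted automaton $\B$ from a path that spells $w(0)$, by attaching a
cycle that spells $v_i$ at the end of each $u_i$. The letters $\sigma_i$
ensure that the cycles are attached at distinct states. Give one edge of
the $i$-th cycle weight $c_i$, and all other edges weight $1$. Then $\B$
has $O(n^5)$ states, and
\[
 s_j:=\sum_{x\in\Sigma^j}\A(x)\B(x)
     =\sum_{e:\,|w(e)|=j}\A(w(e))\,c_0^{e_0}\cdots c_m^{e_m}\,.
\]
We have $s_j=0$ for $j<|w|$. For $j=|w|$ the right-hand side is a nonzero
polynomial in the $c_i$, so we can choose rational $c_i$ with
$s_{|w|}\neq0$. Form the product of $\A$ and $\B$ and sum its transition
matrices over all letters. The result is a one-letter one-counter
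automaton with $O(n^6)$ states that gives weight $s_j$ to the word of
length $j$. Proposition~\ref{prop:unary} yields
$|w|\leq N$ for a fixed bound $N=2^{O(n^{12})}$.

Now store the counter and the number of letters read, up to $N$, in the
state. This gives a finite weighted automaton of exponential size that
agrees with $\A$ on words of length at most $N$ and is zero on longer
words. Each bit of its description is computable in polynomial space. By
Theorem~\ref{thm:nc} it can be tested for zeroness in space
polylogarithmic in its size, which is polynomial in the size of $\A$. \qed
\end{proof}

\section{One-Turn Pushdown Automata and Noncommutative Rank}
\label{sec:lin}

In a $\Q$-weighted pushdown automaton any letter may label transitions
that push a symbol, transitions that pop a symbol, and internal
transitions. The weight of a word is summed over the runs that start and
end with the empty stack. The automaton is \emph{one-turn} if no path in
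its transition graph contains a push after a pop.

Such an automaton translates into a weighted linear grammar in the usual
way. Take nonterminals $X_{pq}$ for the runs from $p$ to $q$, and $Y_{pq}$
for those that begin with a push. There are rules $X_{pp}\to\varepsilon$
and $X_{pq}\to Y_{pq}$ of weight $1$. Internal transitions from $p$ to
$p'$ on $\sigma$, and from $q'$ to $q$ on $\tau$, give rules
$X_{pq}\to\sigma X_{p'q}$ and $Y_{pq}\to Y_{pq'}\tau$. A push from $p$ to
$p'$ on $\sigma$ and a pop of the same symbol from $q'$ to $q$ on $\tau$
give a rule $Y_{pq}\to\sigma X_{p'q'}\tau$. Each rule carries the product
of the weights of its transitions. Since all pushes precede all pops,
derivations correspond bijectively to runs.

A weighted linear grammar with no cycle of rules $X\to Y$ can be converted
in polynomial time into one whose rules have the forms $X\to\sigma Y$,
$X\to Y\tau$ and $X\to\varepsilon$. One splits long rules and substitutes
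away the rules $X\to Y$. We therefore define a \emph{$\Q$-weighted linear
grammar} with $n$ nonterminals as a tuple
$\G=(n,\Sigma,L,R,\valpha,\veta)$. Here $L(\sigma)_{ji}$ is the weight of
$X_i\to\sigma X_j$, $R(\tau)_{ji}$ that of $X_i\to X_j\tau$, $\valpha_i$
that of $X_i\to\varepsilon$, and $\veta_i$ that of starting from $X_i$.
The series generated by the nonterminals form the unique row vector $y$
over $\ser$ with
\begin{equation}\label{eq:lin}
 y=\valpha+\sum_\sigma\sigma\,y\,L(\sigma)+\sum_\tau y\,\tau\,R(\tau)\,.
\end{equation}
The grammar defines the series $\G:=y\veta$. As before, it suffices to
decide whether $\G=0$. We assume $\veta\neq0$.

Our test uses ranks over the skew field $F$ of Section~\ref{sec:skew}. The
next lemma is a standard argument with Wong sequences~\cite{Won74}, which
we carry out over $\Delta$ in Appendix~\ref{app:lin}.

\begin{lemma}\label{lem:pencil}
If $P_0,P_1\in\Delta^{K\times K}$ and $P_0+tP_1$ is invertible over $F$,
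then its inverse has order at least $-K$.
\end{lemma}

\begin{proposition}\label{prop:rank}
Let $z$ be a column of $D$ series such that $\tau^{-1}z=A_\tau z$ for
rational matrices $A_\tau$. Let $E$ be a matrix with columns
$B_1z,\ldots,B_qz$, where the $B_j$ are rational matrices.
\begin{enumerate}
\item The rank of $E$ over $F$ is computable in polynomial time from
$z(\varepsilon)$, the $A_\tau$ and the $B_j$.
\item If $E$ is square and invertible, then $\ord E^{-1}\geq-q(D+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $A:=\sum_\tau\tau A_\tau$. By~(\ref{eq:expand}) we have
$z=(I-A)^{-1}z(\varepsilon)$. So $E$ is the Schur complement of the upper
left block in
\[
 P:=\begin{pmatrix}
 I_q\otimes(I-A)&\;-I_q\otimes z(\varepsilon)\\
 (B_1\;\cdots\;B_q)&0
 \end{pmatrix}.
\]
Hence $\rank P=qD+\rank E$. If $E$ is invertible, then $E^{-1}$ is a block
of $P^{-1}$. The entries of $P$ are affine in the letters, so over $F$ we
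have $P=P_0+tP_1$ with $P_0,P_1$ over $\Delta$ and $\hat P=P_0+P_1$.
Item~2 now follows from Lemma~\ref{lem:pencil}.

For item~1 it suffices to show that the rank of $P$ over $F$ equals the
rank $k$ of $\hat P$ over $\Delta$. It is at most $k$, because $P$ factors
through dimension $k$ over $\pol$. Conversely, suppose a square submatrix
of $P$ is singular over $F$. It is then singular over the skew subfield
$\Delta(t)$. Clearing denominators on the right, we find a nonzero vector
over $\Delta[t]$ in its kernel, and we may assume that this vector is not
divisible by the central polynomial $t-1$. Setting $t=1$ shows that the
same submatrix of $\hat P$ is singular. So $P$ has rank at least $k$. \qed
\end{proof}

We now describe the quotients $g_u:=u^{-1}\G$. Put
$S:=(I-\sum_\tau\tau R(\tau))^{-1}$, so that~(\ref{eq:lin}) becomes
$y=\valpha S+\sum_\sigma\sigma\,y\,L(\sigma)S$. For each word $u$ define
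columns $r_u,s_u$ of $n$ series, and a series $\rho_u$, by
\begin{equation}\label{eq:rec}
\begin{aligned}
 r_\varepsilon&:=\veta\,,\qquad&
 r_{u\sigma}&:=L(\sigma)s_u\,,\qquad&
 s_u&:=Sr_u\,,\\
 \rho_\varepsilon&:=0\,,&
 \rho_{u\sigma}&:=\sigma^{-1}(\rho_u+\valpha s_u)\,.
\end{aligned}
\end{equation}
Then $yr_u=\valpha s_u+\sum_\sigma\sigma\,yr_{u\sigma}$, and so
$\sigma^{-1}(yr_u)=\sigma^{-1}(\valpha s_u)+yr_{u\sigma}$. Induction on
$u$ gives $g_u=yr_u+\rho_u$. The first term collects the derivations that
produce all of $u$ by rules $X\to\sigma Y$, and $\rho_u$ collects those
that turn inside $u$. We write this as
\begin{equation}\label{eq:quot}
 g_u=(y,1)\,v_u\,,\qquad\text{where }
 v_u:=\begin{pmatrix}r_u\\ \rho_u\end{pmatrix}\in F^{n+1}\,.
\end{equation}

Construct a set of words $U$ as follows. Start with $U=\{\varepsilon\}$.
As long as there are $u\in U$ and $\sigma\in\Sigma$ such that
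$r_{u\sigma}$ is outside the right $F$-span of $\{r_{u'}:u'\in U\}$, add
$u\sigma$ to $U$. The set $U$ is always prefix-closed, and its vectors
$r_u$ are independent. So $|U|\leq n$, and the words in $U$ have length
less than $n$. For the final $U$, let $E_{u,\sigma}$ be the matrix whose
$|U|+1$ columns are the $v_{u'}$ with $u'\in U$, followed by
$v_{u\sigma}$. Its first $n$ rows have rank exactly $|U|$ whenever
$u\in U$.

\begin{proposition}\label{prop:crit}
We have $\G=0$ if and only if $\G(u)=0$ and $\rank E_{u,\sigma}=|U|$ for
all $u\in U$ and $\sigma\in\Sigma$.
\end{proposition}
\begin{proof}
If $\G=0$, then by~(\ref{eq:quot}) the last row of $E_{u,\sigma}$ is a
left linear combination of the others. So its rank is $|U|$.

Conversely, assume the stated conditions. By the rank condition there are
matrices $\Lambda_\sigma\in F^{U\times U}$ with
$v_{u\sigma}=\sum_{u'\in U}v_{u'}(\Lambda_\sigma)_{u'u}$ for all
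$u\in U$. Multiplying by $(y,1)$ gives the same relations between the
series $g_u$. Let $\gamma$ be the row vector $(g_u)_{u\in U}$. Since
$g_u(\varepsilon)=\G(u)=0$ for $u\in U$, equation~(\ref{eq:expand}) gives
$\gamma=\sum_\sigma\sigma\,\gamma\Lambda_\sigma$. Iterating, for every $k$
we get
\begin{equation}\label{eq:iter}
 \gamma=\sum_{\sigma_1,\ldots,\sigma_k}\sigma_1\cdots\sigma_k\;\gamma\;
 \Lambda_{\sigma_k}\cdots\Lambda_{\sigma_1}\,.
\end{equation}
Let $Q$ be the matrix with columns $r_u$, $u\in U$. Its columns are
independent, so it has a left inverse $Q'$ over $F$. The first $n$
coordinates of the relations above say that
$L(\sigma)S\,Q=Q\Lambda_\sigma$. Therefore
\[
 \Lambda_{\sigma_k}\cdots\Lambda_{\sigma_1}
 =Q'\,L(\sigma_k)S\cdots L(\sigma_1)S\,Q\,.
\]
All factors on the right other than $Q'$ have nonnegative order. Now
(\ref{eq:iter}) yields $\ord\gamma\geq k+\ord\gamma+\ord Q'$ for every
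$k$. This forces $\gamma=0$, and in particular $\G=g_\varepsilon=0$. \qed
\end{proof}

\begin{theorem}\label{thm:lin}
Two inequivalent $\Q$-weighted linear grammars with $n$ nonterminals in
total differ on a word of length at most $(n+1)^3$. For $\Q$-weighted
linear grammars, and for $\Q$-weighted one-turn pushdown automata, one can
decide equivalence and compute a shortest counterexample in deterministic
polynomial time.
\end{theorem}
\begin{proof}
Let $\G$ be the difference grammar. At any stage of the construction of
$U$, let $z$ list the constant series $1$ and the entries of all $s_u$
with $u\in U$. It has $D\leq n^2+1$ entries. From
$s_u=r_u+\sum_\tau\tau R(\tau)s_u$ we obtain
\[
 \tau^{-1}s_\varepsilon=R(\tau)s_\varepsilon\,,\qquad
 \tau^{-1}s_{u\sigma}=L(\sigma)\,\tau^{-1}s_u+R(\tau)s_{u\sigma}\,.
\]
As $U$ is prefix-closed, these equations give rational matrices $A_\tau$
with $\tau^{-1}z=A_\tau z$. Then~(\ref{eq:rec}) expresses each $v_u$ with
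$u\in U\cup U\Sigma$ as a rational matrix times $z$. These matrices and
$z(\varepsilon)$ are obtained by linear recurrences along words of length
at most $n$, so they are computable in polynomial time. By
Proposition~\ref{prop:rank}(1) we can therefore construct $U$ and test the
rank conditions of Proposition~\ref{prop:crit} in polynomial time. The
values $\G(u)$ are computed from~(\ref{eq:lin}) by dynamic programming
over the factors of $u$. This decides equivalence.

For the length bound, suppose that $\G\neq0$ has order $N\geq n$. Then
$\G$ vanishes on $U$. By Proposition~\ref{prop:crit}, some
$E=E_{u,\sigma}$ has full column rank $q=|U|+1\leq n+1$. Its first $n$
rows have rank $q-1$, so they annihilate a nonzero column
$\lambda\in F^q$. Multiplying by a power of $t$, we may assume
$\ord\lambda=0$. Only the last entry of $E\lambda$ can be nonzero, and it
equals $(y,1)E\lambda$. By~(\ref{eq:quot}) this is a right linear
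combination of series $g_{u'}$ with $|u'|\leq n$, with coefficients of
nonnegative order. So $\ord E\lambda\geq N-n$. Let $E_0$ consist of $q$
independent rows of $E$. From $\lambda=E_0^{-1}(E_0\lambda)$ and
Proposition~\ref{prop:rank}(2) we get $0\geq-q(D+1)+N-n$. Hence
\[
 N\leq n+(n+1)(n^2+2)\leq(n+1)^3\,.
\]

Finally, for a length $\ell\leq(n+1)^3$ and a word $u$, the restriction of
$\G$ to the words of length $\ell$ with prefix $u$ is defined by a linear
grammar of polynomial size. To obtain it, annotate each nonterminal with
the interval of positions that it derives. Testing these restrictions for
zeroness, we find the least length of a witness, and then a witness one
letter at a time. \qed
\end{proof}

\begin{corollary}
Language equivalence of unambiguous linear context-free grammars is
decidable in deterministic polynomial time.
\end{corollary}
\begin{proof}
After removing useless nonterminals, an unambiguous grammar has no cycle
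of rules $X\to Y$. If every rule is given weight $1$, it defines the
characteristic function of its language. \qed
\end{proof}

\appendix

\section{Proofs of Section~\ref{sec:wa}}
\label{app:wa}

\begin{proof}[of Lemma~\ref{lem:sample}]
Let $P$ be the least prime with $P\geq Nm$. Then $P\leq2Nm$, and $P$ can
be found in logarithmic space when the circuit is built. For
$x\in\{0,\ldots,P-1\}$ let $h(x)$ be the index $s$ with
\[
 P(p_1+\cdots+p_{s-1})\leq x<P(p_1+\cdots+p_s)\,.
\]
For uniform $x$, the probability that $h(x)=s$ differs from $p_s$ by at
most $1/P$. So the mean $\mu$ of $\xi_{h(x)}$ is within $N/P\leq1/m$ of
$\sum_sp_s\xi_s$.

For $a,b\in\{0,\ldots,P-1\}$ and $1\leq k\leq m$ put
$s_k:=h((a+bk)\bmod P)$. If $(a,b)$ is uniform, the residues of $a+bk$ are
uniform and pairwise independent. The expectation of
$\|\frac1m\sum_k\xi_{s_k}-\mu\|^2$ is therefore at most $1/m$. So for some
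pair $(a,b)$ the distance in the statement is at most
$1/\sqrt m+1/m\leq2/\sqrt m$.

The square of that distance is a rational linear combination of the given
inner products, and it can be computed in $\NC^1$. We compute it for all
$P^2$ pairs in parallel and take the first pair for which it is at most
$4/m$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:oca}}
\label{app:oca}

\begin{proof}[of Lemma~\ref{lem:period}]
Let $x$ be the word. If $|x|<2k$, take $u=\varepsilon$, $e=0$, $u'=x$ and
any letter for $v$. Otherwise $J:=|x|-k+1>k$. For $0\leq j\leq k$ let
$q(j)$ count the distinct factors of length $j$ that start at positions
$1,\ldots,J$. The function $q$ is nondecreasing, $q(0)=1$ and
$q(k)\leq k$. So $q(j)=q(j+1)$ for some $j<k$.

For $i\leq J$ let $\varphi_i$ be the factor of length $j+1$ at position
$i$. By the choice of $j$, each $\varphi_i$ is determined by its prefix of
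length $j$. That prefix of $\varphi_{i+1}$ is a suffix of $\varphi_i$, so
$\varphi_i$ determines $\varphi_{i+1}$. Since the $\varphi_i$ take at most
$k$ values, $\varphi_a=\varphi_b$ for some $a<b\leq k+1$, and the sequence
$\varphi_a,\ldots,\varphi_J$ has period $b-a$. Taking first letters, the
prefix of $x$ of length $J$ is $uv^ev'$, where $|u|=a-1$, $|v|=b-a$ and
$v'$ is a proper prefix of $v$. Let $u'$ be $v'$ followed by the remaining
$k-1$ letters of $x$. Then $|uv|\leq k$ and $|u'|\leq2k$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:lin}}
\label{app:lin}

\begin{proof}[of Lemma~\ref{lem:pencil}]
Write $P=P_0+tP_1$, and suppose that $\ord P^{-1}=-e$ with $e>K$. Some
column of $t^eP^{-1}$ has the form $\sum_{i\geq0}z_it^i$ with
$z_i\in\Delta^K$ and $z_0\neq0$. Its product with $P$ has order $e$, so
\[
 P_0z_0=0\qquad\text{and}\qquad
 P_0z_{i+1}+P_1z_i=0\quad(0\leq i<K)\,.
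\]
Define right subspaces of $\Delta^K$ by $X_0:=\Delta^K$ and
$X_{j+1}:=\{x:P_1x\in P_0X_j\}$. They form a decreasing chain, which is
constant once two consecutive terms agree. Hence $X_K=X_{K+1}$. Induction
on $j$ gives $z_{K-j}\in X_j$, so $z_0\in X_K$.

Put $x_0:=z_0$. Given $x_i\in X_K=X_{K+1}$, choose $x_{i+1}\in X_K$ with
$P_0x_{i+1}=-P_1x_i$. Then $\sum_{i\geq0}x_it^i$ is a nonzero vector in
the kernel of $P$, which contradicts the invertibility of $P$. \qed
\end{proof}

\end{document}
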